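# A short proof of the generalized Cantor theorem in ZF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng and Shen proved in ZF that, for every infinite set $M$, there is no surjection from $\omega\times M$ onto $\mathcal P(M)$. We give a short, self-contained proof. Its core is one greedy partition followed by one diagonalization, and the only coding it needs is a pairing function on the natural numbers.

## 1. Introduction

We work in ZF, without any form of the axiom of choice.

**Theorem** (Peng and Shen [5, Theorem 3.8]). *If $M$ is infinite, there is no surjection from $\omega\times M$ onto $\mathcal P(M)$.*

### Previous results

Let $M$ be infinite. Specker [10] showed that $\mathcal P(M)$ does not inject into $M^2$. Forster [1] showed that there is no finite-to-one map from $\mathcal P(M)$ to $M$. Shen [8, Theorem 5.3] showed that no set admitting a finite-to-one map to $M$ can be mapped onto $\mathcal P(M)$. The theorem above answered a question of Shen and Yuan [9]. In it, $\omega\times M$ cannot be replaced by $M^2$, by a consistency result of Peng, Shen and Wu [6].

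The only earlier proof of the theorem that I know of is the original one, which has two parts.

1. A key lemma explicitly converts a surjection $\omega\times M\to\alpha$, for an uncountable ordinal $\alpha$, into a surjection $M\to\alpha$. It rests on uniformly defined injections $\alpha\times\alpha\to\alpha$ and $\operatorname{fin}(\alpha)\to\alpha$, on uniformly defined bijections $\omega^\alpha\to\alpha$ obtained by Cantor–Bernstein, and on the partition property of the ordinals $\omega^\delta$.
2. Assuming that the theorem fails, an injection $\omega_1\to\mathcal P(M)$ is obtained from Shen's theorem, Kuratowski's theorem on Dedekind infinite power sets, a surjection $\mathcal P(\omega)\to\omega_1$, and the key lemma. The key lemma is then used to extend this injection through all the ordinals.

### What is new

The contribution of this note is a new proof. It uses neither the key lemma nor any of the auxiliary results listed in 1 and 2, and it makes no distinction between countable and uncountable ordinals. It uses only transfinite recursion, basic facts about order types, and Hartogs' theorem [3]: *for every set $X$, some ordinal does not inject into $X$.*

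Section 2 is the entire proof. Section 3 shows that Shen's theorem, an input to the original proof, follows from the same argument.

The idea is as follows. Cantor's argument defeats all the sets $f(n,x)$, for one $n$ and all $x$ in a set $C$, using only as much room as $C$. Suppose that $M$ is cut into a well-ordered sequence of pieces of nondecreasing size, with no last piece. Then each pair consisting of a number $n$ and a piece $C$ can be given a piece of its own, at least as large as $C$, on which to diagonalize. In ZF the sizes of subsets of $M$ need not be comparable. We therefore measure a set by the order type of its subsets in a given well-ordered family. Whenever the construction leads out of that family, we have found a new set to add to it.

The scheme of enlarging a well-ordered family until Hartogs' theorem is contradicted is standard; see [10, 2, 5]. Choosing pieces with the fewest elements below them is an idea from Pierce's decomposition of complete Boolean algebras [7]. Diagonalizing separately on disjoint pieces is the idea of König's inequality [4].

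## 2. The proof

**Lemma 1.** *If the range of $f:\omega\times M\to\mathcal P(M)$ contains arbitrarily large finite sets, then $\omega$ injects into $\mathcal P(M)$.*

*Proof.* If the family $\{f(n,x):n\in\omega\}$ is infinite for some $x$, list it without repetitions. Otherwise, let $m(x)$ be the largest size of a finite member of this family, or $0$ if there is none. Then $m:M\to\omega$ is unbounded, so we can list its infinitely many nonempty fibres. ∎

**Lemma 2.** *There is an explicit rule which, given a function $f:\omega\times M\to\mathcal P(M)$ and an infinite family $\mathcal A\subseteq\operatorname{ran}f$ with a well-ordering, returns a subset of $M$ that is not in $\mathcal A$.*

*Proof.* The rule stops as soon as it returns a set. Pairs are ordered lexicographically.

If $A\setminus B\notin\mathcal A$ for some $A,B\in\mathcal A$, **return** $A\setminus B$ for the first such pair. So assume that $\mathcal A$ is closed under differences; in particular $\varnothing\in\mathcal A$. For $C\in\mathcal A$, put
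$$\mathcal A(C)=\{A\in\mathcal A:A\subseteq C\},$$
and call the order type of $\mathcal A(C)$ the *weight* of $C$.

**Step 1: partition.** We look for members $C_\beta$ of $\mathcal A$ such that

$(*)$ the sets $C_\beta$ $(\beta<\lambda)$ partition $M$, their weights are nondecreasing, and $\lambda$ is a limit ordinal.

At stage $\beta$, the *candidates* are the members of $\mathcal A$ that are nonempty proper subsets of $R_\beta=M\setminus\bigcup_{\xi<\beta}C_\xi$. Let $C_\beta$ be the first candidate of least weight. The $C_\beta$ are nonempty and pairwise disjoint, so by Hartogs' theorem we reach a stage $\lambda$ with no candidate. The set of candidates shrinks as $\beta$ grows, so the weights are nondecreasing. Let $R=R_\lambda$.

- If $R\notin\mathcal A$, **return** $R$.
- If $R=\varnothing$, then $\lambda$ is a limit ordinal, because $R_0$ and every $R_{\beta+1}$ are nonempty. So $(*)$ holds.
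- Otherwise $\mathcal A(R)=\{\varnothing,R\}$, so $R$ has weight $2$. Since $R$ was a candidate at every earlier stage, every $C_\beta$ has weight $2$ as well. Add $R$ as a last piece. For each piece $C$ and each $A\in\mathcal A$, we have $C\setminus A\in\mathcal A(C)=\{\varnothing,C\}$. Thus every member of the infinite family $\mathcal A$ is a union of pieces, and there are infinitely many pieces. Their order type is therefore $\mu+k$, with $\mu$ a limit ordinal and $k$ finite. Moving the last $k$ pieces to the front gives $(*)$, with length $k+\mu=\mu$.

**Step 2: diagonalization.** Take the sequence $(*)$. Write each $\beta<\lambda$ uniquely as $\mu+k$, with $\mu$ zero or a limit ordinal and $k\in\omega$, and put
$$p(n,\beta)=\mu+2^n(2k+1).$$
Then $p:\omega\times\lambda\to\lambda$ is injective and $p(n,\beta)\ge\beta$. Since the weights are nondecreasing, there is a unique order isomorphism $e_{n,\beta}$ from $\mathcal A(C_\beta)$ onto an initial segment of $\mathcal A(C_{p(n,\beta)})$, possibly all of it. Define
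$$D_{n,\beta}=\bigl\{x\in C_\beta:\ f(n,x)\cap C_{p(n,\beta)}=e_{n,\beta}(A)\text{ for some }A\in\mathcal A(C_\beta)\text{ with }x\notin A\bigr\}.$$
If $D_{n,\beta}\notin\mathcal A$ for some pair $(n,\beta)$, **return** $D_{n,\beta}$ for the first such pair. Otherwise **return**
$$D=\bigcup_{n\in\omega,\ \beta<\lambda}e_{n,\beta}(D_{n,\beta}).$$

It remains to check that $D\notin\mathcal A$. If $D\in\mathcal A$, then $D=f(n,x)$ for some $n$ and $x$. Let $\beta$ be such that $x\in C_\beta$. As $p$ is injective and the pieces are disjoint,
$$f(n,x)\cap C_{p(n,\beta)}=e_{n,\beta}(D_{n,\beta}).$$
As $e_{n,\beta}$ is injective, the definition of $D_{n,\beta}$ now says that $x\in D_{n,\beta}$ if and only if $x\notin D_{n,\beta}$, a contradiction. ∎

*Proof of the Theorem.* Suppose that $f:\omega\times M\to\mathcal P(M)$ is onto. Since $M$ is infinite, it has finite subsets of every size, so Lemma 1 gives a sequence $\langle A_n:n\in\omega\rangle$ of distinct subsets of $M$. For $\alpha\ge\omega$, recursively let $A_\alpha$ be the set that the rule of Lemma 2 returns for $f$ and the family $\{A_\xi:\xi<\alpha\}$, ordered by index. Then $\alpha\mapsto A_\alpha$ injects every ordinal into $\mathcal P(M)$, contradicting Hartogs' theorem. ∎

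## 3. Two consequences

Neither result in this section is needed for the Theorem. The first is [5, Theorem 4.4], where it is proved by a separate transfinite recursion.

**Corollary 3.** *If $M$ is infinite, there is no surjection from $\omega\times M$ onto the set of infinite subsets of $M$.*

*Proof.* Given such a surjection $g$, put $f(2n,x)=g(n,x)$ and $f(2n+1,x)=M\setminus g(n,x)$. Every subset of $M$ is infinite or has infinite complement, so $f$ maps onto $\mathcal P(M)$, contradicting the Theorem. ∎

The two lemmas also allow finitely many values at each point.

**Corollary 4.** *Let $M$ be infinite, and let $F$ assign a finite subset of $\mathcal P(M)$ to each $(n,x)\in\omega\times M$. Then $\bigcup_{n,x}F(n,x)\ne\mathcal P(M)$.*

*Proof.* Suppose that equality holds. Apply Lemma 1 to the function sending $(n,x)$ to the union of the finite members of $F(n,x)$. This gives an injection of $\omega$ into $\mathcal P(M)$.

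Given an infinite well-ordered family $\mathcal A\subseteq\mathcal P(M)$, let $f_{\mathcal A}(2^n(2j+1)-1,\,x)$ be the $j$th member of $F(n,x)\cap\mathcal A$, counting from $0$, or $\varnothing$ if there is no such member. Then $\mathcal A\subseteq\operatorname{ran}f_{\mathcal A}$, so Lemma 2 explicitly yields a subset of $M$ outside $\mathcal A$. Iterating as in the proof of the Theorem contradicts Hartogs' theorem. ∎

If $q:N\to M$ is finite-to-one and $g:N\to\mathcal P(M)$ is any function, then taking $F(n,x)=g[q^{-1}[\{x\}]]$ shows that $g$ is not onto. This is Shen's theorem. The case where $N=\mathcal P(M)$ and $g$ is the identity is Forster's theorem.
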